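# Rational Singularities on the Fibers of a General Projection

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $X\subset\mathbb P^r$ be a smooth complex projective variety of dimension $n$, and let $\Lambda$ be a general linear subspace of codimension $m+1$, where $1\le m\le n-2$. Projection from $\Lambda$ gives a morphism
$$\pi: Bl_{X\cap\Lambda}X\longrightarrow\mathbb P^m .$$
Its fibers are the sections of $X$ by the linear spaces that contain $\Lambda$ as a hyperplane. They are normal local complete intersections of dimension $e=n-m$ with isolated singularities. Bertini's theorem describes the general fiber. Our subject is the worst one.

We measure a point $x$ of a fiber $V$ by its *minimal log discrepancy* $\operatorname{mld}_x(V)\in\{-\infty,0,1,\dots,e\}$. The singularity is *log canonical*, *rational* (equivalently, canonical), or *terminal* according as this number is at least $0$, $1$ or $2$. Put
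$$B_k=\{x\in X\setminus\Lambda:\ \text{the fiber } V \text{ through } x \text{ has } \operatorname{mld}_x(V)\le e-k\}.$$
This set contains the points where $d\pi$ drops rank by $k$, a determinantal locus of expected codimension $k(e+k)$. It also contains points of smaller corank where terms of higher order degenerate, and these are not classified.

**Problem.**

1. *For which $n$ and $e$ do all fibers of a general projection have rational singularities?*
2. *More generally, how large can $B_k$ be?*

We answer (1) completely. We answer (2) for all $k\le e$, and for the remaining value $k=e+1$ when $e\ge30$. No positivity of the embedding is assumed.

**Theorem.** *Let $1\le k\le e$, or let $k=e+1$ and $e\ge30$.*

*(i) For general $\Lambda$, the set $B_k$ has codimension at least $k(e+k)$ in $X$. In particular it is empty if $n<k(e+k)$.*

*(ii) If the embedding is a Veronese re-embedding of degree at least $2$ and $n\ge k(e+k)$, then $B_k$ is nonempty of codimension exactly $k(e+k)$.*

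**Corollary.** *All fibers of a general projection have*

- *rational singularities if $n<2e^2$;*
- *terminal singularities if $n<(e-1)(2e-1)$;*
- *log canonical singularities if $n<(e+1)(2e+1)$ and $e\ge30$.*

*Each bound on $n$ is sharp.*

Thus one smooth blow-up turns any smooth projective $n$-fold into a flat family over a projective space whose fibers all have rational singularities and dimension $\lfloor\sqrt{n/2}\rfloor+1$. Flat morphisms with such fibers are the (FRS) morphisms of Aizenbud and Avni [AA].

We now describe the earlier work closest to ours.

**0.1 The nice dimensions.** Mather [Ma1], [Ma2] proved that general projections are stable in his nice range. For our fibers this means $m\le5$ if $e=2$, and $m\le6$ if $e\ge3$. His normal forms give the case $e=2$ of (1). We know of no earlier sharp answer for any $e\ge3$. The Corollary allows $m<2e^2-e$.

**0.2 Finite fibers.** When $m>n$, Lazarsfeld [L, §7.2] used points of large corank to produce very long fibers, and Beheshti and Eisenbud [BE] bounded a deformation-theoretic invariant of every fiber. Doherty [D] showed that the image in $\mathbb P^{n+1}$ is semi log canonical for $n\le5$, but not in all dimensions. The Problem is the counterpart of these questions for fibers of positive dimension. Part (ii) of the Theorem is proved as in Lazarsfeld's example.

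**0.3 Families of functions.** Kollár [K, §4] proved Bertini theorems for rational singularities of the general member of a linear system. For the worst member of a generic family of functions, Arnold [Ar] predicted that the singularity index is governed by the corank of the Hessian. The Theorem is a statement of the same kind for mappings.

**0.4 Method.** We use the description of discrepancies by jets due to Ein, Mustață and Yasuda. In §2 we adapt Mather's argument to reduce the Theorem to a codimension estimate in a space of polynomials. In §3 we project log canonical cones to a few general coordinates, and so obtain linear systems all of whose nonzero members are log canonical. The estimate is proved in §4.

The log canonical bound is left undecided for $e<30$. Some restriction is needed in the local estimate; see Remark 4.5.

## §1. Background on jets and discrepancies

Let $f=(f_1,\dots,f_s)$ be a tuple of functions on a manifold of dimension $N$, with zero scheme $V$. Put $e=N-s$, whether or not $V$ has this dimension. For $T\subset V$, let $J_j(f,T)$ be the space of $j$-jets of $V$ based at points of $T$. The *corank* of $f$ at $p$ is $s-\operatorname{rank}d_pf$.

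**Definition 1.1.** For $p\in V$, let $\mu_p(f)$ be the largest integer $\delta\ge0$ such that
$$\dim J_j(f,p)\le(j+1)e-\delta\qquad\text{for all } j\ge0,$$
and put $\mu_p(f)=-\infty$ if there is none. We say that $f$ is *lc* at $p$ if $\mu_p(f)\ge0$ or $f(p)\ne0$. We omit $p$ when it is the origin.

For a prime divisor $F$ over a smooth variety, $A(F)$ denotes its log discrepancy, and $\operatorname{ord}_Ff=\min_i\operatorname{ord}_Ff_i$.

**Proposition 1.2.** *Let $f$ be a tuple of regular functions on a smooth variety.*

*(a) Let $T\subset V$ be a proper closed subset of that variety, and let $\delta\ge0$. Then $\dim J_j(f,T)\le(j+1)e-\delta$ for all $j$ if and only if $A(F)-s\operatorname{ord}_Ff\ge\delta$ for all $F$ with center in $T$. In particular, $f$ is lc at $p$ exactly when the pair defined by the $s$-th power of its ideal is log canonical near $p$.*

*(b) If $V$ is normal of dimension $e$, then $\mu_p(f)=\operatorname{mld}_p(V)$.*

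*Proof.* See [EMY] for (a) and [EM] for (b). ∎

For Gorenstein varieties, canonical and rational singularities are the same [KM, Corollary 5.24].

**Proposition 1.3.**

*(a) $\mu_p(f)$ depends only on $e$ and the germ $(V,p)$.*

*(b) In an algebraic family of pointed tuples, the condition $\mu<\delta$ is closed, for each $\delta\ge0$.*

*(c) Give the variables positive weights. If $f_i=g_i+(\text{terms of higher weight})$ with each $g_i$ homogeneous, then $\mu(f)\ge\mu(g)$.*

*(d) If $H\ni p$ is a smooth hypersurface, then $\dim J_j(f|_H,p)\ge\dim J_j(f,p)-j$. Hence $\mu_p(f)\ge\mu_p(f|_H)+1$.*

*Proof.* Part (a) is clear. Rescaling the parameter of a jet contracts $J_j(f,p)$ to the constant jet. So its dimension is upper semicontinuous in the $j$-jet of $f$, and drops by at most $j$ when we impose the $j$ equations that put a jet in $H$. This gives (d), and it gives (c) by degenerating $f$ to $g$.

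The condition in (b) is therefore a countable union of closed conditions. It is also constructible, by simultaneous log resolution over a stratification of the base. Hence it is closed. ∎

We often use the following observation. Let $Z$ be a closed subset of a vector space $U$, stable under a linear $\mathbb C^*$-action with positive weights. Every component of $Z$ contains $0$. So for any subspace $U'\subset U$,
$$\operatorname{codim}_UZ\ \ge\ \operatorname{codim}_{U'}(Z\cap U').\tag{1.1}$$

**Proposition 1.4.** *For general $\Lambda$, every fiber of $\pi$ is a normal local complete intersection of dimension $e$, with finitely many singular points, none of them on $\Lambda$.*

*Proof.* Since $\Lambda$ is transverse to $X$, a fiber $X\cap L$ is smooth of dimension $e$ along $\Lambda$. Every positive-dimensional closed subset of $L$ meets the hyperplane $\Lambda$. So the fiber has pure dimension $e$ and finite singular locus. Serre's criterion applies because $e\ge2$. ∎

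## §2. An argument of Mather [Ma1]

Write $\mathfrak m^a_{\le D}$ for the space of polynomials whose terms have degrees between $a$ and $D$.

For an arbitrary embedding, linear forms do not generate jets of high order, so a codimension estimate for polynomials does not transfer directly to projections. Mather overcame this for strata whose tangent spaces are modules. We obtain a suitable module by slicing the total space of a family in all possible ways.

**Proposition 2.1.** *Let $\delta\ge0$. Suppose that for all large $D$ the set*
$$Z_D=\{f\in(\mathfrak m_{\le D})^{\oplus m}\text{ in } n \text{ variables}:\ \mu(f)<\delta\}$$
*has codimension at least $\gamma$. Then for general $\Lambda$, the points of $X\setminus\Lambda$ where the fiber of $\pi$ has $\operatorname{mld}<\delta$ form a set of codimension at least $\gamma$.*

*Proof.* Suppose this set is nonempty of dimension $c$ for general $\Lambda$. Take a general one of the equations of $\Lambda$ as the hyperplane at infinity, and let $X_0\subset\mathbb C^r$ be the affine part of $X$. Letting the other equations vary, we obtain a smooth irreducible locally closed set
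$$P\subset\operatorname{Hom}(\mathbb C^r,\mathbb C^m)\times X_0,$$
smooth of relative dimension $c$ over the first factor. For each $p=(A_p,x_p)\in P$, the tuple $z\mapsto A_p(z-x_p)$ on $X_0$ has $\mu<\delta$ at $x_p$.

Put $\rho=\dim P$. Consider the tuple $G(p,z)=A_p(z-x_p)$ on $P\times X_0$, and the section $S=\{z=x_p\}$. A log resolution of $G$ and $S$ restricts to a log resolution over the general point of $P$. Hence there is a divisor $F$ with center $S$ and $A(F)-m\operatorname{ord}_FG<\delta$. Blowing up a component of the fiber of $F$ over a general $p$ gives $\mu_{(p,x_p)}(G)<\delta+\rho$. So for some $j$,
$$\dim J_j\bigl(G,(p,x_p)\bigr)>(j+1)(e+\rho)-\delta-\rho .$$
For fixed $j$ this condition is closed, so a single $j$ works for all $p$. By Proposition 1.3(d), the restriction of $G$ to *any* submanifold of codimension $\rho$ through $(p,x_p)$ satisfies
$$\dim J_j>(j+1)e-\delta.\tag{2.1}$$

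Fix $p_0\in P$ and local coordinates on $P$. Choose affine-linear functions $u_1,\dots,u_n$ that are local coordinates on $X$ centered at $x_{p_0}$. Let $z=\varphi(u)$ be the corresponding parametrization, and write $x_p=\varphi(\xi(p))$. After a change of coordinates, $G$ becomes
$$\Phi(p,u)=A_p\bigl(\varphi(\xi(p)+u)-\varphi(\xi(p))\bigr).$$
Let $h$ and $\eta$ be small polynomial maps of degree at most $D$, with $\eta(0)=0$. Then
$$u\longmapsto\Phi\bigl(p_0+h(u),\,u+\eta(u)\bigr)$$
satisfies (2.1). So its $D$-jet lies in $Z_D$ when $D\ge j$.

This defines a holomorphic map from the space of pairs $(h,\eta)$ into $Z_D$. Let $T\subset(\mathfrak m/\mathfrak m^{D+1})^{\oplus m}$ be the image of its differential at $0$. Then $\gamma\le\operatorname{codim}T$. With $f=\Phi(p_0,\cdot)$, the space $T$ is the $\mathbb C[u]$-submodule generated by the $u_i\partial_lf$ and by the derivatives of $\Phi$ along $P$. The derivative along $(\dot A,\dot\xi)\in T_{p_0}P$ is
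$$\dot A\bigl(\varphi(u)-\varphi(0)\bigr)+\sum_l\dot\xi_lw_l,\qquad w_l=\partial_lf-\partial_lf(0).\tag{2.2}$$

Let $T'=T+\langle w_1,\dots,w_n\rangle$. Since $\dot A$ is arbitrary and the $u_i$ are affine-linear, $T'$ contains $u_iv$ for every $v\in\mathbb C^m$. Hence it contains $u_iw_l=u_i\partial_lf-u_i\partial_lf(0)$. So $T'$ is a submodule containing a set of generators, and it is the whole space.

Thus $\dot\xi\mapsto\sum\dot\xi_lw_l$ maps $\mathbb C^n$ onto the quotient by $T$. By (2.2), the tangent vectors with $\dot A=0$ give a $c$-dimensional subspace of its kernel. Therefore $\gamma\le n-c$. ∎

## §3. Log canonical cones

For $d\ge2$ and $ad\le N$, let $c(a,d,N)$ be the codimension of the non-lc locus in the space of $a$-tuples of forms of degree $d$ in $N$ variables. That locus is a closed cone. So a general linear subspace of dimension $c(a,d,N)$ has all its nonzero members lc.

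Put $h(d,N)=c(1,d,N)$. A quadric is lc exactly when its rank is at least $2$, so $h(2,N)=\binom N2$. Since $x_1\cdots x_d$ is lc, we always have $h(d,N)\ge1$.

**Lemma 3.1.** *Let $g$ be an $a$-tuple of forms of degree $d$, with $M=N-ad\ge0$. Let $\Gamma\subset\mathbb P^{N-1}$ be the set of points where $g$ is not lc.*

*(a) If $g$ is lc, then so is its restriction to a general linear subspace of codimension $M$, and $\mu(g)\ge M$.*

*(b) If $g$ is not lc, then $\Gamma$ is nonempty of dimension at least $M$.*

*Proof.* If $g$ is lc, then $\Gamma=\emptyset$ by openness and homogeneity. So it is enough to prove the conclusions of (a) whenever $\Gamma$ is empty or has dimension less than $M$.

In that case a general subspace $L$ of codimension $M$ misses $\Gamma$. By Bertini's theorem on a log resolution, $g|_L$ is lc away from $0$. Blow up $0\in L$. Since $\dim L=ad$, the exceptional divisor has coefficient $1$ in the crepant pullback of the pair. That pullback is locally the product of $(\mathbb C,0)$ with a log canonical pair, so $g|_L$ is lc. Now apply Proposition 1.3(d) $M$ times. ∎

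**Lemma 3.2.** *Let $g$ be as in Lemma 3.1(a), and let $\ell:\mathbb C^N\to\mathbb C^M$ be a general linear projection. Then every tuple $v$ of polynomials vanishing at $0\in\mathbb C^M$ satisfies*
$$\mu(g,\ v\circ\ell)\ge\mu(v).$$

*Proof.* The map from $J_j(g,0)$ to the $j$-jets at $0\in\mathbb C^M$ commutes with the contracting $\mathbb C^*$-action. So no fiber has larger dimension than the central one, $J_j(g|_{\ker\ell},0)$. By Lemma 3.1(a), that dimension is at most $(j+1)(N-M-a)$. Hence
$$\dim J_j\bigl((g,v\circ\ell),0\bigr)\le(j+1)(N-M-a)+\dim J_j(v,0),$$
which is the assertion. ∎

The lemma also holds, trivially, for the empty tuple $g$.

**Lemma 3.3.** *Let $1\le a\le e$ and $N=a+e$.*

*(a) $c(a,2,N)\ge\binom e2+1+(e-a)$.*

*(b) The $a$-tuples of quadrics having a non-lc point of corank at least $2$ in $\mathbb P^{N-1}$ form a set of codimension at least $\binom{e+1}2+2$.*

*Proof.* We use induction on $e$. Fix $p\in\mathbb P^{N-1}$, and consider the tuples that are not lc at $p$ and have corank $\sigma$ there. Necessarily $1\le\sigma\le a$. Vanishing at $p$ imposes $a$ conditions, and the corank imposes $\sigma(\sigma+e-1)$ more.

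Eliminating $a-\sigma$ variables leaves $\sigma$ equations of order at least $2$ in $\sigma+e-1$ variables. Their quadratic parts form a non-lc tuple, by Proposition 1.3(c). When the linear parts at $p$ are fixed, these quadratic parts depend linearly and surjectively on the remaining coefficients. If $\sigma\le e-1$, we therefore get by induction $\binom{e-1}2+e-\sigma$ further conditions.

Subtracting $N-1$ for the choice of $p$ leaves
$$\tau(\sigma)=(\sigma-1)(e-1)+\sigma^2+\binom{e-1}2+e-\sigma\quad(\sigma<e),\qquad \tau(e)=(e-1)^2+e^2 .$$
We have $\tau(1)=\binom e2+1$, and $\tau(\sigma)\ge\binom{e+1}2+2$ for $\sigma\ge2$. This proves (b).

By Lemma 3.1(b), a non-lc tuple has a family of such points $p$ of dimension at least $e-a$. This adds $e-a$ to the codimension and proves (a). ∎

Put $H(N)=(N^3-7N)/6+3$. Its values for $N=4,\dots,8$ are $9,18,32,52,79$, and
$$H(N)-H(N-1)=\tbinom N2-1 .$$

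**Lemma 3.4.** *If $d\ge3$ and $ad<N$, then $c(a,d,N)\ge H\bigl(N-(a-1)d\bigr)$.*

*Proof.* First let $a=1$, $d=3$ and $N=4$. By Lemma 3.1(b), a non-lc cubic fails to be lc along a curve in $\mathbb P^3$. A reduced plane cubic with a singularity other than a node has only one singular point. So if the surface is reduced, the curve is a line. If it is not reduced, we may choose a line in its multiple plane.

Let the line be $x=y=0$. The cubic has the form $zq_1(x,y)+wq_2(x,y)+q_3(x,y)$, where every combination of the quadrics $q_1,q_2$ has rank at most $1$. So $q_1$ and $q_2$ are multiples of one square. Counting the line, the pair $(q_1,q_2)$ and the cubic $q_3$, we get at most $4+3+4$ parameters out of $20$. Thus $h(3,4)\ge9$.

Next let $a=1$ and $N\ge5$. Fix $p\in\mathbb P^{N-1}$ and affine coordinates centered at $p$. Take the direct sum of the constants, the linear forms, and for each $2\le l\le d$ a general space of $h(l,N-1)$ forms of degree $l$. Its nonzero members are lc at $p$, by Proposition 1.3(c). Apply (1.1), subtract $N-1$ for the choice of $p$, and add $N-d$ by Lemma 3.1(b). By induction on $N$,
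$$h(d,N)\ \ge\ N-d+1+\sum_{l=2}^dh(l,N-1)\ \ge\ N-2+\binom{N-1}2+H(N-1)=H(N).$$

Finally let $a$ be arbitrary, and take a component of the non-lc locus. Let $l$ be the first index such that $(g_1,\dots,g_l)$ is not lc for its general member. Fix $g_1,\dots,g_{l-1}$. By Lemma 3.2, the cone of forms $g_l$ that make the tuple non-lc meets a subspace of dimension $h(d,N-(l-1)d)$ only in $0$. The lemma follows from (1.1), since $H$ is increasing. ∎

## §4. Discrepancies of the fibers

We begin with tuples that have no linear part. Let $1\le s<e$, and put
$$N=s+e,\qquad b=e-s.$$
Take $D$ large, and let $Z$ be an irreducible component of
$$\{f\in(\mathfrak m^2_{\le D})^{\oplus s}\text{ in } N \text{ variables}:\ \mu(f)\le0\}.$$
It is stable under $GL_s\times GL_N$. Write $Q=(Q_1,\dots,Q_s)$ for the quadratic part of $f$, and let $Y$ be the closure of the set of quadratic parts of members of $Z$.

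No member of $Y$ is lc, since Lemma 3.1(a) would otherwise give $\mu(f)\ge\mu(Q)\ge b$ for some $f\in Z$. Let $a$ be the first index such that $(Q_1,\dots,Q_a)$ is not lc for general $Q\in Y$. Put
$$i=s-a+1,\qquad M=N-2(a-1)=b+2i .$$

**Proposition 4.1.** *We have*
$$\operatorname{codim}Y\ \ge\ \binom{e+i-1}2+b+2i-1+(i-1)\binom{b+2i}2,\tag{4.1}$$
$$\operatorname{codim}Z-\operatorname{codim}Y\ \ge\ S(b,i):=\sum_{d\ge3,\ id<M}H\bigl(M-(i-1)d\bigr).\tag{4.2}$$

*Proof.* By Lemma 3.3(a), the first $a$ quadrics satisfy at least $\binom{e+i-1}2+b+2i-1$ conditions. For general $Q\in Y$, the tuple $Q'=(Q_1,\dots,Q_{a-1})$ is lc. Let $\ell:\mathbb C^N\to\mathbb C^M$ be as in Lemma 3.2 for $Q'$.

By $GL_s$-invariance, $(Q',Q_l)$ is not lc for any $l>a$. By Lemma 3.2 and (1.1), this imposes at least $h(2,M)=\binom M2$ conditions on each of these $i-1$ quadrics. This proves (4.1).

The fiber $Z_Q$ of $Z$ over $Q$ is stable under $f(x)\mapsto\lambda^{-2}f(\lambda x)$, which acts with positive weights on the terms of degree at least $3$. For each $d$ in (4.2), choose a general space $U_d$ of $i$-tuples of forms of degree $d$ on $\mathbb C^M$, of dimension $H(M-(i-1)d)$. By Lemmas 3.4 and 3.1(a), its nonzero members have $\mu\ge M-id\ge1$.

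Suppose that $v\in\bigoplus U_d$ is nonzero and that
$$\bigl(Q',\ (Q_a,\dots,Q_s)+v\circ\ell\bigr)\in Z .$$
Let $v_d$ be the part of $v$ of highest degree. Substitute $\lambda x$ for $x$, divide the first $a-1$ entries by $\lambda^2$ and the others by $\lambda^d$, and let $\lambda\to\infty$. We get $(Q',v_d\circ\ell)\in Z$. But this tuple has $\mu\ge1$ by Lemma 3.2, a contradiction. Now (1.1) gives (4.2). ∎

When $b\le2$ we also need one blow-up.

**Lemma 4.2.** *If $b=1$, then $\operatorname{codim}Z\ge\binom{e+1}2+2$. If $b=2$, then either $\operatorname{codim}Y\ge\binom{e+1}2+2$ or $\operatorname{codim}Z\ge e^2+\binom e3+2$.*

*Proof.* Let $f\in Z$ be general, and let $F$ be a divisor with center $0$ and $A(F)\le s\operatorname{ord}_Ff$. Blow up $0$, with exceptional divisor $E=\{t=0\}$, and put $\tilde f=f/t^2$. Then $\tilde f|_E=Q$. If $\tilde A$ denotes log discrepancy over the blow-up, then
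$$\tilde A(F)-s\operatorname{ord}_F\tilde f\ \le\ -(b-1)\operatorname{ord}_Ft.\tag{4.3}$$

Let $p$ be a point in the center of $F$ on the blow-up. By Proposition 1.2(a), on any neighborhood of $p$ there is a $j$ for which the $j$-jets of $\{\tilde f=0\}$ based on $E$ have dimension at least $(j+1)e$. Those lying in $E$ are cut out by $j$ further equations, so they have dimension greater than $(j+1)(e-1)$. Hence $Q$ is not lc at $p$. If its corank there is at least $2$, Lemma 3.3(b) finishes the proof.

Otherwise we may assume that $Q_1,\dots,Q_{s-1}$ have independent differentials at $p$. We fix $f_1,\dots,f_{s-1}$ and count conditions on $f_s$. The point $p$ varies in a smooth variety of dimension $e$. Near $p$, the variety
$$W=\{\tilde f_1=\dots=\tilde f_{s-1}=0\}$$
is smooth of dimension $e+1$. It has local coordinates $t,y_1,\dots,y_e$, where the $y_l$ are among the affine coordinates of $E$ centered at $p$. Put $g=\tilde f_s|_W$. It depends linearly on $f_s$, and its possible values include every monomial $t^ly^\alpha$ with $|\alpha|\le l+2\le D$.

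*The case $b=2$.* By (4.3), $g$ is not lc at $p$. A nonzero combination of squarefree monomials is lc, by Proposition 1.3(c) with general weights. The squarefree monomials $y^\alpha$ with $|\alpha|\le2$ and $ty^\alpha$ with $|\alpha|\le3$ number $e^2+e+2+\binom e3$. Apply (1.1) and subtract $e$ for the choice of $p$.

*The case $b=1$.* Apply Proposition 1.2(a) on $W$. It gives a divisor $F'$ over $W$, with center in $\{t=0\}$, such that $A(F')\le\operatorname{ord}_{F'}g$. Move $p$ to this center. We claim that one of the following holds:

1. $g$ has order at least $2$ at $p$, and its quadratic part has rank at most $1$;
2. $\{g=0\}$ has two transverse smooth branches at $p$, whose intersection lies in $\{t=0\}$;
3. $g$ vanishes on $\{t=0\}$ near $p$.

Indeed, if (1) fails, then in analytic coordinates $g=z_1$ or $g=z_1z_2+\psi(z_3,\dots)$. If $g=z_1$ or $\psi\ne0$, the hypersurface has rational singularities [K, §4]. The pair is then purely log terminal [KM, Theorem 5.50], so $F'$ is the hypersurface itself and (3) holds. If $\psi=0$, the center of $F'$ is a branch or the double locus, so (3) or (2) holds.

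The $2$-jet of $g$ at $p$ ranges freely over a space of dimension $\binom{e+1}2+2e+3$.

- In case (1) it lies in a subset of dimension $e+1$. Subtracting $e$ for $p$ leaves $\binom{e+1}2+2$ conditions.
- In case (2) it is a quadric of rank $2$ with kernel in $\{t=0\}$, and these form a set of dimension $e+2$. We subtract $e$ for $p$ and add $e-1$, because every point of the double locus qualifies. This leaves $\binom{e+1}2+e$ conditions.
- In case (3), $Q_s$ vanishes on one of finitely many projective varieties of dimension $e$. This imposes at least $\binom{e+2}2$ conditions.

Since $e\ge2$, the lemma follows. ∎

**Proposition 4.3.** *We have $\operatorname{codim}Z\ge b(3e-b)$. If $e\ge30$, then $\operatorname{codim}Z\ge(b+1)(3e+1-b)$.*

*Proof.* We first prove the first inequality for $b\le2$. If $b=1$, it follows from Lemma 4.2, since $\binom{e+1}2+2-(3e-1)=\frac12(e-2)(e-3)$.

If $b=2$, we need $6e-4$.

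- When $i\ge2$, (4.1) gives $\binom{e+1}2+20\ge6e-4$.
- When $i=1$ and $e=3$, (4.1) and (4.2) give $6+9\ge14$.
- When $i=1$ and $e\ge4$, Lemma 4.2 and (4.2) give either $\binom{e+1}2+11$ or $e^2+\binom e3+2$. The first equals $6e-4+\frac12(e-5)(e-6)$, and the second also is at least $6e-4$.

All remaining cases use only Proposition 4.1. If we keep just the term $d=3$ in (4.2), the sum of the two bounds increases with $i$. Indeed, the last term of (4.1) grows by at least $\binom{b+2i+2}2$, while $H(b-i+3)$ drops by $\binom{b-i+3}2-1$ or by $9$. So it is enough to treat $i\le3$, using only $d=3$ when $i=3$.

For integers $\lambda$ and $y$ we have $\lambda y-\binom y2\le\binom{\lambda+1}2$. Apply this with $y=e+i-1$ and $\lambda=3b$ or $3b+3$. The two inequalities then hold for every $e$, provided $S(b,i)$ is at least the following number.

| $i$ | first inequality | second inequality |
|---|---|---|
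| $1$ | $(7b^2+b-2)/2$ | $(7b^2+19b+12)/2$ |
| $2$ | $3(b-3)(b+1)$ | $3b^2+3b-5$ |
| $3$ | $(5b^2-33b-70)/2$ | $(5b^2-15b-68)/2$ |

We check the first column for $b\ge3$ and the second for $b\ge7$.

- *$i=1$.* We have $H(b+2)-2b^2=\frac16(b+1)(b-3)(b-4)\ge0$. So $S=(b-1)H(b+2)\ge2b^2(b-1)$, which suffices for both columns.
- *$i=2$.* For $b=3,4$ we have $S=9,18$, against $0,15$. For $b\ge5$, the sum $H(b+1)+H(b)$ exceeds the first entry by $\frac16b(b-5)(2b-5)+14$. For $b\ge7$, the sum $H(b+1)+H(b)+H(b-1)$ exceeds the second entry by $\frac12(b-7)(b^2+b-4)$.
- *$i=3$.* The first entry is negative for $b=3$, and is always smaller than the second. For $b\ge4$, the term $H(b)$ exceeds the second entry by $\frac16(b+2)(b-8)(b-9)+13$.

It remains to prove the second inequality for $b\le6$ and $e\ge30$. If $b\le4$, then $\binom e2\ge5(3e-3)\ge(b+1)(3e+1-b)$.

If $b=5$ or $6$, the difference of the two sides increases with $e$, so we may take $e=30$. For $b=5$ and $i=1,2,3$, Proposition 4.1 gives at least $649$, $559$, $616$, and we need $516$. For $b=6$ it gives at least $837$, $603$, $639$, and we need $595$. ∎

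We can now prove the local form of the Theorem.

**Theorem 4.4.** *Let $e=n-m$. Let $1\le k\le e$, or let $k=e+1$ and $e\ge30$. For large $D$, the set*
$$\{f\in(\mathfrak m_{\le D})^{\oplus m}\text{ in } n \text{ variables}:\ \mu(f)\le e-k\}$$
*has codimension at least $k(e+k)$.*

*Proof.* Tuples of corank $0$ have $\mu=e$. Corank $s$ imposes $s(s+e)$ conditions on the linear part, so we may assume $1\le s<k$.

Fix the linear part to be $(x_1,\dots,x_{m-s},0,\dots,0)$. The action $f(x)\mapsto\lambda^{-1}f(\lambda x)$ has positive weights on the other terms. By (1.1) we may restrict to tuples $(x_1,\dots,x_{m-s},g)$, where $g\in(\mathfrak m^2_{\le D})^{\oplus s}$ involves only the other $N=s+e$ variables. We must show that $\mu(g)\le e-k$ imposes at least $k(e+k)-s(s+e)$ conditions.

*The case $k=e$.* This number is $b(3e-b)$, and Proposition 4.3 applies.

*The case $k=e+1$.* The number is $(b+1)(3e+1-b)$. Proposition 4.3 applies if $s<e$. If $s=e$, the quadratic part of $g$ is not lc, and Lemma 3.3(a) gives $\binom e2+1\ge3e+1$ conditions.

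*The case $k<e$.* We average over coordinate subspaces, as in Shearer's inequality [CGFS]. Let $Z'$ be a component of the locus in question, of codimension $\kappa$. Among the coefficients of $g$, choose a transcendence basis for $\mathbb C(Z')$. Let $R$ be the set of the other $\kappa$ coefficients.

By Proposition 1.3(d), the restriction of any $g\in Z'$ to a coordinate subspace of dimension $s+k$ has $\mu\le0$. By Proposition 4.3, with $k$ in place of $e$, these restrictions lie in a set of codimension at least $2k^2-s(s+k)$. So at least that many members of $R$ survive the restriction.

A given monomial survives on at most a fraction $(s+k)/(s+e)$ of these subspaces. Hence
$$s(s+e)+\kappa\ \ge\ s(s+e)+\frac{s+e}{s+k}\bigl(2k^2-s(s+k)\bigr)=2k^2\,\frac{s+e}{s+k}\ \ge\ k(e+k),$$
where the last step uses $s\le k\le e$. ∎

*Proof of the Theorem and the Corollary.* Part (i) follows from Theorem 4.4 and Proposition 2.1, with $\delta=e-k+1$.

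For (ii), write $\mathcal O_X(1)=L^d$ with $L$ very ample and $d\ge2$. The bundle of principal parts $P^1(L^d)\cong P^1(L)\otimes L^{d-1}$ is ample. The equations of $\Lambda$ give a map $\mathcal O_X^{m+1}\to P^1(L^d)$. If $n\ge k(e+k)$, the theorem of Fulton and Lazarsfeld [FL] shows that the locus where this map has rank at most $m+1-k$ is nonempty. Its codimension is at most $k(e+k)$, and it misses $\Lambda$ by transversality.

At a point of this locus, the fiber has a tangent space of dimension at least $e+k$. Taking $j=1$ in Definition 1.1 shows that the point lies in $B_k$. This proves (ii).

By Proposition 1.4, the three parts of the Corollary are the cases $k=e$, $k=e-1$ and $k=e+1$. ∎

**Remark 4.5.** Theorem 4.4 fails for $k=e+1$ when $e=2$. Two equations of order $2$ in four variables, whose quadratic parts define a cuspidal quartic curve, give a surface that is not log canonical. This happens in codimension $8+2=10<15$. We do not know the smallest $e$ from which the value $(e+1)(2e+1)$ is correct.
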